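\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm, a4paper]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black, urlcolor=blue, citecolor=blue}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Well-posedness of the compressible Navier-Stokes equations]
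{An Eulerian proof of the well-posedness of the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic compressible Navier-Stokes equations with data in the critical Besov space $\X_p=\dot B^{d/p}_{p,1}\times\dot B^{-1+d/p}_{p,1}$, where $d\geq2$ and $1\leq p<2d$. For small density perturbations, Guo, Yang and Zhang proved local well-posedness in Hadamard's sense by combining Danchin's Lagrangian theory with frequency envelopes. We give a short proof of their theorem which uses neither.

Existence, uniqueness and continuity all come from one Eulerian difference estimate, valid for every $p<2d$. We obtain it by adding to the difference of two momenta a divergence term that cancels its rough part. The proof quotes only the standard product, composition, heat and transport estimates.
\end{abstract}

\maketitle

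\tableofcontents

\section{Introduction}

A viscous barotropic fluid filling $\R^d$, $d\geq2$, has a density $\rho$ and a velocity $u$ governed by
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\A u+\nabla P(\rho)=0.
\end{aligned}
\right.
\end{equation}
The pressure law $P$ is smooth on $(0,\infty)$, and $\A=\mu\Delta+(\mu+\lambda)\nabla\dv$ with constants $\mu>0$ and $2\mu+\lambda>0$. Put $a=\rho-1$, $I(a)=a/(1+a)$ and $G'(a)=P'(1+a)/(1+a)$. Away from vacuum, the Cauchy problem takes the form
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&\p_ta+u\cdot\nabla a=-(1+a)\dv u,\\
&\p_tu-\A u=-u\cdot\nabla u-I(a)\A u-\nabla G(a),\\
&(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}
\right.
\end{equation}

\begin{definition}[Well-posedness]
We call \eqref{cauchy} locally well-posed near a datum in a space $\X$ if, on some neighbourhood $U$ of that datum and for some $T>0$, solutions exist in a class $Z\subset C([0,T];\X)$, are unique in $Z$, and define a continuous map $S_T:U\to C([0,T];\X)$.
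\end{definition}

Apart from the pressure term, \eqref{cauchy} is preserved by the scaling $(a,u)\mapsto(a,\ell u)(\ell^2t,\ell x)$. The corresponding critical spaces for the data and the solution are
\[
\X_p=\dot B^{\frac dp}_{p,1}\times\dot B^{-1+\frac dp}_{p,1},\qquad
Z_p(T)=C([0,T];\dot B^{\frac dp}_{p,1})\times\big(C([0,T];\dot B^{-1+\frac dp}_{p,1})\cap L^1(0,T;\dot B^{1+\frac dp}_{p,1})\big).
\]
The local theory in $\X_p$ goes back to Danchin \cite{D2001,D2005}. His Eulerian arguments give existence for $p<2d$, but uniqueness only for $p\leq d$; see also the survey \cite{D2015}. He later reached uniqueness for all $p<2d$ by passing to Lagrangian coordinates \cite{D2014}. For $p\geq2d$ the problem is ill-posed \cite{CMZ2015,IO2022}.

Continuity of the Eulerian solution map was proved by Guo, Yang and Zhang \cite{GYZ}. They take existence, uniqueness and a Lagrangian Lipschitz estimate from \cite{D2014}. They then control high frequencies by weighted versions of the linear and nonlinear estimates, following the frequency envelope method of Tao \cite{Tao04}, and treat low frequencies by a separate difference estimate. Dong, Li, Li and Yang \cite{DLLY} extended this strategy to large density perturbations when $1<p<2d$.

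Our aim is a direct proof of the main theorem of \cite{GYZ}, including its existence and uniqueness assertions.

\begin{theorem}[Local well-posedness]\label{lwp}
Let $d\geq2$ and $1\leq p<2d$. There is $c=c(d,p)>0$ with the following property. Each $(a_0,u_0)\in\X_p$ with $\norm{a_0}_{\dot B^{d/p}_{p,1}}\leq c$ has a neighbourhood $U$ in $\X_p$ and a time $T>0$ such that, for every datum $(\tilde a_0,\tilde u_0)\in U$, problem \eqref{cauchy} has exactly one solution $S_T(\tilde a_0,\tilde u_0)$ in $Z_p(T)$. The map $S_T:U\to Z_p(T)$ is continuous.
\end{theorem}

\begin{rem}
The proof also shows that the difference $(\delta a,\delta u)$ of two solutions with data in $U$ satisfies
\begin{equation}\label{lip}
\norm{\delta a-\delta a_0}_{L^\infty_T(\dot B^{-1+d/p}_{p,1})}
+\norm{\delta u}_{L^2_T(\dot B^{-1+d/p}_{p,1})\cap L^1_T(\dot B^{d/p}_{p,1})}
\leq C_U\norm{(\delta a_0,\delta u_0)}_{\X_p}.
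\end{equation}
This contains the $L^1_TL^\infty$ bound for $\delta u$ that \cite{GYZ} derives in Lagrangian coordinates. We know of no earlier Eulerian proof of such an estimate, or of uniqueness, for $d<p<2d$. We do not treat the large densities of \cite{DLLY}.
\end{rem}

We now explain the idea. Let $s=d/p$, and compare two solutions $(a_1,u_1)$ and $(a_2,u_2)$ with the same initial density. The transport equation loses a derivative, so we expect to control $\delta a$ in $L^\infty_T\dot B^{s-1}_{p,1}$ and $\delta u$ in $L^1_T\dot B^s_{p,1}$.

{\bf The velocity formulation.} Taking differences in \eqref{cauchy} produces the term $\delta I(a)\,\A u_1$. Both factors have regularity $s-1$, which is negative when $p>d$. This product is what limits the classical argument.

{\bf The momentum formulation.} Taking differences in \eqref{CNS} produces no such product. However, $\delta(\rho u)=\rho_2\delta u+\delta a\,u_1$, and the last term is one derivative rougher than $\delta u$. To remove it, we write $\delta a=-\dv\zeta$ and use the unknown
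\[
w=\delta(\rho u)+\dv(\zeta\otimes u_1)=\rho_2\,\delta u+\zeta\cdot\nabla u_1.
\]
The second expression shows that $w$ is as regular as $\delta u$. The first shows that $\p_tw-\A\delta u$ is a divergence. Every product under this divergence pairs regularity $s$ with regularity $s-1$, which requires only $p<2d$.

The proof of Theorem \ref{lwp} has three steps.

{\bf Step 1.} We use $w$ to estimate differences for the system with a prescribed transport field $v$.

{\bf Step 2.} By this estimate, $v\mapsto u$ is a contraction in a weak norm. This gives existence, uniqueness and \eqref{lip}.

{\bf Step 3.} The solution of a linear transport equation depends continuously on the transport field, measured in the same weak norm. This upgrades \eqref{lip} to continuity in $Z_p(T)$.

Several ingredients have precedents. Steps 2 and 3 follow Kato's scheme for quasilinear equations \cite{Kato}; for its use with transport equations in Besov spaces, see \cite{D2003,LiYin}. Guo, Song and Yang \cite{GSY}, following Hoff and Zumbrun \cite{HZ}, use the momentum to improve high-high interactions in the global problem. Density differences are measured in negative norms in the uniqueness proofs of Hoff \cite{Hoff} and of Danchin and Mucha \cite{DM}. Finally, the correction $\zeta\cdot\nabla u_1$ has the form of Alinhac's good unknown \cite{Al}, and can be viewed as a linearized substitute for the change of variables in \cite{D2014}. Our contribution is the unknown $w$ and the resulting Proposition \ref{diff}.

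Section \ref{aux} collects the linear estimates, and Section \ref{proof} carries out the three steps.

\section{Auxiliary results}\label{aux}

From now on $d\geq2$, $1\leq p<2d$, $s=d/p$ and $0<T\leq1$. Constants denoted by $C_0$ depend only on $d$ and $p$. Constants denoted by $C$, or implicit in $\les$, may also depend on $\mu,\lambda,P$. None depends on $T$ or on the data.

The letter $\eta\in(0,1]$ denotes a small number depending only on $d,p,\mu,\lambda,P$. We impose finitely many conditions of the form $C\eta\leq1/2$ on it, with $C$ independent of $\eta$. It is fixed before $T$ and $U$ are chosen.

Let $\dot\Delta_j$ and $\dot S_j$ be the homogeneous Littlewood-Paley operators. As in \cite{BCD}, $B^\sigma=\dot B^\sigma_{p,1}$ consists of the tempered distributions $f$ such that $\norm{\dot S_jf}_{L^\infty}\to0$ as $j\to-\infty$ and
\[
\norm f_\sigma:=\sum_{j\in\Z}2^{j\sigma}\norm{\dot\Delta_jf}_{L^p}<\infty.
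\]
It is a Banach space for $\sigma\leq s$, and $B^s\hookrightarrow L^\infty$. We have $\norm{\nabla f}_{\sigma-1}\sim\norm f_\sigma$ and $\norm f_\sigma^2\leq\norm f_{\sigma-1}\norm f_{\sigma+1}$, and the projector $\Q=\nabla\Delta^{-1}\dv$ is bounded on $B^\sigma$. We abbreviate $L^q(0,T;B^\sigma)$ to $L^qB^\sigma$ and $C([0,T];B^\sigma)$ to $CB^\sigma$. For vector fields, $\dv(f\otimes g)=(\dv f)g+f\cdot\nabla g$.

The next three lemmas are classical, and they are the only estimates we quote.

\begin{lemma}[see Chapter 2 of \cite{BCD} and Propositions 2.3, 2.4 of \cite{D2015}]\label{product}
We have
\begin{equation}\label{prod}
\norm{fg}_\sigma\leq C_0\norm f_s\norm g_\sigma,\qquad\sigma\in\{s-1,s\}.
\end{equation}
If $H$ is smooth on $(-1,\infty)$, $H(0)=0$ and $\norm f_{L^\infty}\leq1/2$, then $\norm{H(f)}_s\leq C_H\norm f_s$.
\end{lemma}

In particular, suppose that $\norm{a_i}_s\leq1$ and $\norm{a_i}_{L^\infty}\leq1/2$ for $i=1,2$. With $\Pi=\int_0^1P'(1+a_1+\tau(a_2-a_1))\,d\tau$, we get
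\begin{equation}\label{pressure}
P(1+a_2)-P(1+a_1)=\Pi\,(a_2-a_1),\qquad\norm{\Pi g}_\sigma\les\norm g_\sigma\quad\text{for }\sigma\in\{s-1,s\}.
\end{equation}

\begin{lemma}[see Theorem 2.1 of \cite{D2015}]\label{heat}
Let $\sigma\in\{s-2,s-1,s\}$, $z_0\in B^\sigma$ and $f\in L^1B^\sigma$. The problem $\p_tz-\A z=f$, $z(0)=z_0$ has a unique solution $z=:\mathcal L(z_0,f)\in CB^\sigma$, and
\begin{align}
\norm z_{L^\infty B^\sigma}+\norm{\p_tz}_{L^1B^\sigma}+\norm{\A z}_{L^1B^\sigma}&\leq C_0\big(\norm{z_0}_\sigma+\norm f_{L^1B^\sigma}\big),\label{heat1}\\
\norm z_{L^2B^{\sigma+1}}+\norm z_{L^1B^{\sigma+2}}&\les\norm{z_0}_\sigma+\norm f_{L^1B^\sigma}.\label{heat2}
\end{align}
\end{lemma}

This is the heat estimate applied to $z-\Q z$ and $\Q z$, whose diffusivities are $\mu$ and $2\mu+\lambda$. Rescaling time in each heat equation shows that the constant in \eqref{heat1} is independent of $\mu$ and $\lambda$. Estimate \eqref{heat2} follows by ellipticity and interpolation. Uniqueness is checked on each dyadic block, so it also holds in sums of these spaces.

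Let $\V$ be the set of vector fields $v\in L^1B^s$ with $\norm v_{L^1B^{s+1}}\leq1$, equipped with the distance of $L^1B^s$.

\begin{lemma}[see Theorem 2.2 of \cite{D2015}]\label{transport}
Let $v\in\V$ and $\sigma\in\{s-1,s,s+1\}$. There is $C_1=C_1(d,p)$ such that every solution $b\in CB^s\cap CB^\sigma$ of
\begin{equation}\label{TE}
\p_tb+v\cdot\nabla b=f,\qquad b(0)=b_0,
\end{equation}
satisfies $\norm b_{L^\infty B^\sigma}\leq C_1\big(\norm{b_0}_\sigma+\norm f_{L^1B^\sigma}\big)$.
\end{lemma}

The assumptions $d\geq2$ and $p<2d$ say that $s-1>-\min(d/p,d/p')$. They are needed only for the case $\sigma=s-1$ of Lemmas \ref{product} and \ref{transport}.

We now draw two consequences. The first concerns the dependence on the transport field.

\begin{lemma}\label{propagator}
Let $b_0\in B^s$ and $f\in L^1B^s$. For each $v\in\V$, problem \eqref{TE} has a unique solution $\T_v(b_0,f)\in CB^s$. The map $v\mapsto\T_v(b_0,f)$ is continuous from $\V$ to $CB^s$.
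\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{transport}. Call a function regular if it belongs to $C([0,T];\mathcal S)$, where $\mathcal S$ is the Schwartz class. If $v,b_0,f$ are regular, the method of characteristics gives a regular solution. Let $b,b'$ correspond to regular $v,v'\in\V$ and to the same regular pair $(b_0,f)$. Then $(\p_t+v'\cdot\nabla)(b'-b)=(v-v')\cdot\nabla b$. Lemma \ref{transport}, with $\sigma=s$ for $b'-b$ and $\sigma=s+1$ for $b$, gives
\[
\norm{b'-b}_{L^\infty B^s}\les\norm{v'-v}_{L^1B^s}\big(\norm{b_0}_{s+1}+\norm f_{L^1B^{s+1}}\big).
\]
Regular fields are dense in $\V$, so $v\mapsto b$ extends to a Lipschitz map $\V\to CB^s$.

Approximate a general pair $(b_0,f)$ by regular pairs in $B^s\times L^1B^s$. By linearity and Lemma \ref{transport}, the corresponding Lipschitz maps converge uniformly on $\V$, so their limit is continuous. Both limiting procedures preserve \eqref{TE}, because $(v,b)\mapsto v\cdot\nabla b$ is continuous from $L^1B^s\times CB^s$ to $L^1B^{s-1}$.
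\end{proof}

For the velocity we use a weak space $W$ and a strong space $E$:
\begin{gather*}
W=L^2B^{s-1}\cap L^1B^s,\qquad E=\{u\in CB^{s-1}:\ \p_tu,\,\A u\in L^1B^{s-1}\},\\
\norm u_E=\norm u_{L^\infty B^{s-1}}+\norm{\p_tu}_{L^1B^{s-1}}+\norm{\A u}_{L^1B^{s-1}}.
\end{gather*}
Smallness will be measured by
\[
[u]=\norm u_{L^2B^{s-1}}+\norm u_{L^2B^s}+\norm u_{L^1B^{s+1}},\qquad[u]_*=[u]+\norm{\p_tu}_{L^1B^{s-1}}.
\]
Since $T\leq1$, we have $\norm u_W+\norm{\nabla u}_W\les[u]\leq[u]_*\les\norm u_E$. For fixed $u\in E$, the quantity $[u]_*$ tends to zero with the length of the time interval. By \eqref{prod},
\begin{equation}\label{prodW}
\norm{fg}_W\leq C_0\norm f_{L^\infty B^s}\norm g_W,\qquad\norm{v\cdot\nabla u}_{L^1B^{s-1}}\les[v][u].
\end{equation}
The Leibniz and chain rules used below are justified by truncating frequencies and passing to the limit with Lemma \ref{product}. For instance, $\p_t(fu)=(\p_tf)u+f\p_tu$ in $L^1B^{s-1}$ whenever $f\in CB^s$, $\p_tf\in L^2B^{s-1}$ and $u\in E$.

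The second consequence is that Lemma \ref{heat} tolerates a density close to $1$.

\begin{lemma}\label{lame}
There is $\ep_0=\ep_0(d,p)\in(0,1]$ such that the following holds whenever $\rho=1+a$, $a\in CB^s$ and $\norm a_{L^\infty B^s}\leq\ep_0$.
\begin{itemize}
\item[(1)] Let $[v]\leq\eta$, $u_0\in B^{s-1}$ and $f\in L^1B^{s-1}$. Then
\[
\rho(\p_tu+v\cdot\nabla u)-\A u=f,\qquad u(0)=u_0,
\]
has a unique solution $u\in E$, and $\norm u_E\les\norm{u_0}_{s-1}+\norm f_{L^1B^{s-1}}$.
\item[(2)] Let $z,g\in W$, and suppose that $w=\rho z+g$ solves $\p_tw-\A z=f_1+f_2$, $w(0)=w_0$. Then
\[
\norm z_W\les M:=\norm g_W+\norm{w_0}_{s-1}+\norm{f_1}_{L^1B^{s-1}}+\norm{f_2}_{L^1B^{s-2}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The operator $u\mapsto a\p_tu+\rho v\cdot\nabla u$ maps $E$ to $L^1B^{s-1}$ with norm at most $C_0\ep_0+C\eta$. The claim follows from \eqref{heat1} by a Neumann series.

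(2) Put $h=w-z=az+g$. Then $\p_tw-\A w=f_1+f_2-\A h$, and hence
\[
z=\mathcal L(w_0,f_1)+\mathcal L(0,f_2)-\A\mathcal L(0,h)-h.
\]
Apply Lemma \ref{heat} to the first three terms, with $\sigma=s-1$, $s-2$ and $s$ respectively. The first two are bounded by $CM$ in $W$. The third is bounded by $C_0\norm h_{L^1B^s}$ in $L^1B^s$, and by $C\norm h_{L^1B^s}$ in $L^2B^{s-1}$. Therefore
\begin{align*}
\norm z_{L^1B^s}&\leq C_0\ep_0\norm z_{L^1B^s}+CM,\\
\norm z_{L^2B^{s-1}}&\leq C_0\ep_0\norm z_{L^2B^{s-1}}+C\norm z_{L^1B^s}+CM.
\end{align*}
It suffices to take $C_0\ep_0\leq1/2$.
\end{proof}

We fix such an $\ep_0$, small enough that $\norm a_s\leq\ep_0$ also implies $\norm a_{L^\infty}\leq1/2$.

\section{\texorpdfstring{Momentum method: $1\leq p<2d$}{Momentum method}}\label{proof}

This section proves Theorem \ref{lwp}. Given a vector field $v$, consider the following system for $\rho=1+a$ and $u$:
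\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho v)=0,\\
&\rho(\p_tu+v\cdot\nabla u)-\A u+\nabla P(\rho)=0.
\end{aligned}
\right.
\end{equation}
We call $(v,a,u)\in W\times CB^s\times E$ \emph{admissible} if it solves \eqref{lin} and
\begin{equation}\label{adm}
\norm a_{L^\infty B^s}\leq\ep_0,\qquad[v]\leq\eta,\qquad[u]_*\leq\eta,\qquad T\leq\eta.
\end{equation}
When $v=u$ and $\norm a_{L^\infty B^s}\leq\ep_0$, system \eqref{lin} is equivalent to the equations in \eqref{cauchy}, since $\rho$ and $\rho^{-1}$ are multipliers of $B^{s-1}$.

\medskip
{\bf Step 1.} The difference estimate.

\begin{prop}\label{diff}
Let $(v_i,a_i,u_i)$, $i=1,2$, be admissible, with initial values $(a_{0i},u_{0i})$. Write $\delta f=f_2-f_1$ and $D=\norm{\delta v}_W+\norm{\delta a_0}_s$. Then
\begin{align}
\norm{\delta a-\delta a_0}_{L^\infty B^{s-1}}&\les D,\label{da}\\
\norm{\delta u}_W&\les\eta D+\norm{\delta(\rho_0u_0)}_{s-1}.\label{du}
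\end{align}
\end{prop}

\begin{proof}
Let $m_i=\rho_iv_i\in L^2B^{s-1}\cap L^2B^s$, and define
\[
\zeta(t)=\int_0^t\Q\,\delta m\,d\tau\in CB^s,\qquad\theta=\dv\zeta.
\]
The mass equations give $\theta=\delta a_0-\delta a$, so $\theta\in CB^{s-1}\cap CB^s$. Also $\zeta=\nabla\Delta^{-1}\theta$, so $\norm\zeta_s\les\norm\theta_{s-1}$.

\emph{The density.} We have
\[
\delta m=r-\theta v_1,\qquad r:=\rho_2\,\delta v+\delta a_0\,v_1,
\]
and $\norm r_W\les D$ by \eqref{prodW}. Since $\p_t\theta=\dv\delta m$,
\[
\p_t\theta+v_1\cdot\nabla\theta=\dv r-\theta\dv v_1,\qquad\theta(0)=0.
\]
Lemma \ref{transport} with $\sigma=s-1$ gives $\norm\theta_{L^\infty B^{s-1}}\les D+\eta\norm\theta_{L^\infty B^{s-1}}$. Absorbing the last term proves \eqref{da}. As $\norm{\theta v_1}_{L^2B^{s-1}}\les\norm\theta_{L^\infty B^{s-1}}\norm{v_1}_{L^2B^s}$, we obtain
\begin{equation}\label{zeta}
\norm\theta_{L^\infty B^{s-1}}+\norm\zeta_{L^\infty B^s}+\norm{\delta m}_{L^2B^{s-1}}\les D.
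\end{equation}

\emph{The velocity.} Set
\[
w=\delta(\rho u)+\dv(\zeta\otimes u_1),\qquad\text{so that}\quad w(0)=\delta(\rho_0u_0).
\]
We have $\delta(\rho u)=\rho_2\delta u+(\delta a_0-\theta)u_1$ and $\dv(\zeta\otimes u_1)=\theta u_1+\zeta\cdot\nabla u_1$. The terms $\theta u_1$ cancel, leaving
\[
w=\rho_2\,\delta u+g,\qquad g:=\delta a_0\,u_1+\zeta\cdot\nabla u_1.
\]
By \eqref{prodW} and \eqref{zeta}, $\norm g_W\les D[u_1]\leq\eta D$.

By the mass equation, the second equation of \eqref{lin} can be written as
\[
\p_t(\rho_iu_i)+\dv(m_i\otimes u_i)-\A u_i+\nabla P(\rho_i)=0.
\]
Take the difference and add the time derivative of $\dv(\zeta\otimes u_1)$. Using $\p_t\zeta=\Q\delta m$ and \eqref{pressure}, we find
\begin{equation}\label{weq}
\p_tw-\A\,\delta u=-\nabla(\Pi\,\delta a_0)+\big(\nabla(\Pi\theta)+\dv F\big),
\end{equation}
where
\[
F=\zeta\otimes\p_tu_1+(\Q\delta m-\delta m)\otimes u_1-m_2\otimes\delta u.
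\]
Each term of $F$ has one factor in $B^s$ and one in $B^{s-1}$. By \eqref{prod}, \eqref{adm} and \eqref{zeta},
\begin{align*}
\norm F_{L^1B^{s-1}}&\les\norm\zeta_{L^\infty B^s}\norm{\p_tu_1}_{L^1B^{s-1}}+\norm{\delta m}_{L^2B^{s-1}}\norm{u_1}_{L^2B^s}+\norm{m_2}_{L^2B^s}\norm{\delta u}_{L^2B^{s-1}}\\
&\les\eta D+\eta\norm{\delta u}_W.
\end{align*}
The pressure terms satisfy
\[
\norm{\nabla(\Pi\,\delta a_0)}_{L^1B^{s-1}}+\norm{\nabla(\Pi\theta)}_{L^1B^{s-2}}\les TD\leq\eta D.
\]
Lemma \ref{lame}(2), applied to \eqref{weq} with $z=\delta u$ and $f_1=-\nabla(\Pi\,\delta a_0)$, now gives
\[
\norm{\delta u}_W\les\norm{\delta(\rho_0u_0)}_{s-1}+\eta D+\eta\norm{\delta u}_W.
\]
Absorbing the last term proves \eqref{du}.
\end{proof}

{\bf Step 2.} Existence and uniqueness.

Let $c=\ep_0/(8C_1)$, which depends only on $d$ and $p$. Fix $(a_0,u_0)\in\X_p$ with $\norm{a_0}_s\leq c$. Let $U$ be the open ball in $\X_p$ with this centre and a radius $R\leq c$ to be chosen. The set
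\[
K=\{v\in W:\ [v]\leq\eta\}\subset\V
\]
contains $0$ and is closed in $W$ by Fatou's lemma. We solve \eqref{lin} for $v\in K$ and a datum $(\tilde a_0,\tilde u_0)\in U$.

The mass equation reads $a=\T_v(\tilde a_0,-(1+a)\dv v)$. By Lemma \ref{transport} and \eqref{prod}, the right side is a $C\eta$-Lipschitz function of $a\in CB^s$. So there is a unique solution, and
\[
\norm a_{L^\infty B^s}\leq2cC_1+C\eta\big(1+\norm a_{L^\infty B^s}\big).
\]
Since $2cC_1=\ep_0/4$ and $\eta$ is small, this implies
\begin{equation}\label{half}
\norm a_{L^\infty B^s}\leq\ep_0/2.
\end{equation}

Lemma \ref{lame}(1) then gives a unique $u\in E$ solving the second equation of \eqref{lin} with $u(0)=\tilde u_0$. Let $u_L=\mathcal L(u_0,0)$. The function $y=u-u_L$ satisfies
\[
\rho(\p_ty+v\cdot\nabla y)-\A y=-a\p_tu_L-\rho v\cdot\nabla u_L-\nabla P(\rho),\qquad y(0)=\tilde u_0-u_0.
\]
By the same lemma,
\[
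[u]_*\les[u_L]_*+\norm y_E\leq C\big([u_L]_*+T+R\big).
\]
Since $[u_L]_*\to0$ as $T\to0$, we can fix $T\leq\eta$ and $R\leq c$ so that $[u]_*\leq\eta$ for all $v\in K$ and all data in $U$. Thus $(v,a,u)$ is admissible, and $v\mapsto u$ maps $K$ into itself.

For a fixed datum, \eqref{du} says that $\norm{\delta u}_W\leq C\eta\norm{\delta v}_W$. Hence the map is a contraction. Its fixed point gives a solution $(a,u)\in CB^s\times E\subset Z_p(T)$ of \eqref{cauchy} for which $(u,a,u)$ is admissible.

Now take $v_i=u_i$ in Proposition \ref{diff} and absorb $\eta\norm{\delta u}_W$. Any two solutions of \eqref{cauchy} with $(u_i,a_i,u_i)$ admissible then satisfy
\begin{equation}\label{weaklip}
\norm{\delta a-\delta a_0}_{L^\infty B^{s-1}}+\norm{\delta u}_W\les\big(1+\norm{u_{01}}_{s-1}\big)\norm{\delta a_0}_s+\norm{\delta u_0}_{s-1}.
\end{equation}
In particular \eqref{lip} holds.

To prove uniqueness in the whole of $Z_p(T)$, let $(a',u')\in Z_p(T)$ be another solution with the same datum as $(a,u)$. Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose that $t_0<T$. By \eqref{half} and continuity in time, $\norm{a'}_s\leq\ep_0$ on some interval $J=[t_0,t_0+\tau]$. The equation and Lemma \ref{product} then give $\p_tu'\in L^1(J;B^{s-1})$. After decreasing $\tau$, both $(u,a,u)$ and $(u',a',u')$ are admissible on $J$. By \eqref{weaklip} they agree on $J$, a contradiction.

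\medskip
{\bf Step 3.} Continuity.

Let $(\tilde a_0^n,\tilde u_0^n)\to(\tilde a_0,\tilde u_0)$ in $U$. Denote the solutions by $(a^n,u^n)$ and $(a,u)$, and put $\delta a=a^n-a$ and $\delta u=u^n-u$. By \eqref{weaklip}, $u^n\to u$ in $L^1B^s$, that is, in $\V$.

Set $f=-\rho\dv u$ and $f^n=-\rho^n\dv u^n$, which belong to $L^1B^s$. Then
\[
\delta a=\T_{u^n}(\tilde a_0^n-\tilde a_0,\,f^n-f)+(\T_{u^n}-\T_u)(\tilde a_0,f).
\]
The pair $(\tilde a_0,f)$ does not depend on $n$, so the last term tends to zero in $CB^s$ by Lemma \ref{propagator}. Since $f^n-f=-\rho^n\dv\delta u-\delta a\dv u$, Lemma \ref{transport} gives
\[
\norm{\delta a}_{L^\infty B^s}\les\norm{\delta u}_E+\eta\norm{\delta a}_{L^\infty B^s}+o(1),
\]
and therefore
\begin{equation}\label{strong}
\norm{\delta a}_{L^\infty B^s}\les\norm{\delta u}_E+o(1).
\end{equation}

The velocities satisfy
\[
\rho^n(\p_t\delta u+u^n\cdot\nabla\delta u)-\A\,\delta u=-\delta a\,(\p_tu+u\cdot\nabla u)-\rho^n\delta u\cdot\nabla u-\nabla\big(P(\rho^n)-P(\rho)\big).
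\]
By Lemma \ref{lame}(1), \eqref{prod}, \eqref{pressure}, \eqref{prodW} and \eqref{adm},
\[
\norm{\delta u}_E\les\norm{\tilde u_0^n-\tilde u_0}_{s-1}+\eta\big(\norm{\delta a}_{L^\infty B^s}+\norm{\delta u}_E\big).
\]
Inserting \eqref{strong}, we get $\norm{\delta u}_E\leq C\eta\norm{\delta u}_E+o(1)$. Hence $u^n\to u$ in $E$, and then $a^n\to a$ in $CB^s$ by \eqref{strong}. So $(a^n,u^n)\to(a,u)$ in $Z_p(T)$, and Theorem \ref{lwp} is proved. \qed

\footnotesize
\begin{thebibliography}{99}

\bibitem{Al} Alinhac, S.: Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. Commun. Partial Differ. Equ. {\bf 14}, 173--230 (1989).
\bibitem{BCD} Bahouri, H., Chemin, J.-Y., Danchin, R.: Fourier Analysis and Nonlinear Partial Differential Equations. Springer, Heidelberg (2011).
\bibitem{CMZ2015} Chen, Q., Miao, C., Zhang, Z.: On the ill-posedness of the compressible Navier-Stokes equations in the critical Besov spaces. Rev. Mat. Iberoam. {\bf 31}, 1375--1402 (2015).
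\bibitem{D2001} Danchin, R.: Local theory in critical spaces for compressible viscous and heat-conductive gases. Commun. Partial Differ. Equ. {\bf 26}, 1183--1233 (2001).
\bibitem{D2003} Danchin, R.: A note on well-posedness for Camassa-Holm equation. J. Differ. Equ. {\bf 192}, 429--444 (2003).
\bibitem{D2005} Danchin, R.: On the uniqueness in critical spaces for compressible Navier-Stokes equations. NoDEA Nonlinear Differ. Equ. Appl. {\bf 12}, 111--128 (2005).
\bibitem{D2014} Danchin, R.: A Lagrangian approach for the compressible Navier-Stokes equations. Ann. Inst. Fourier {\bf 64}, 753--791 (2014).
\bibitem{D2015} Danchin, R.: Fourier analysis methods for the compressible Navier-Stokes equations. In: Handbook of Mathematical Analysis in Mechanics of Viscous Fluids. Springer (2018). Statement numbers refer to arXiv:1507.02637.
\bibitem{DM} Danchin, R., Mucha, P.B.: Compressible Navier-Stokes equations with ripped density. arXiv:1903.09396.
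\bibitem{DLLY} Dong, Q., Li, M., Li, Y., Yang, M.: On the stability of the solutions to compressible Navier-Stokes equations. arXiv:2609.22749.
\bibitem{GSY} Guo, Z., Song, Z., Yang, M.: Global well-posedness for the 3D compressible Navier-Stokes equations in optimal Besov space. arXiv:2509.17005.
\bibitem{GYZ} Guo, Z., Yang, M., Zhang, Z.: On the well-posedness of the compressible Navier-Stokes equations. arXiv:2409.01031.
\bibitem{Hoff} Hoff, D.: Uniqueness of weak solutions of the Navier-Stokes equations of multidimensional, compressible flow. SIAM J. Math. Anal. {\bf 37}, 1742--1760 (2006).
\bibitem{HZ} Hoff, D., Zumbrun, K.: Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow. Indiana Univ. Math. J. {\bf 44}, 603--676 (1995).
\bibitem{IO2022} Iwabuchi, T., Ogawa, T.: Ill-posedness for the compressible Navier-Stokes equations under barotropic condition in limiting Besov spaces. J. Math. Soc. Japan {\bf 74}, 353--394 (2022).
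\bibitem{Kato} Kato, T.: Quasi-linear equations of evolution, with applications to partial differential equations. In: Spectral Theory and Differential Equations, Lecture Notes in Math. {\bf 448}, 25--70. Springer (1975).
\bibitem{LiYin} Li, J., Yin, Z.: Remarks on the well-posedness of Camassa-Holm type equations in Besov spaces. J. Differ. Equ. {\bf 261}, 6125--6143 (2016).
\bibitem{Tao04} Tao, T.: Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$. J. Hyperbolic Differ. Equ. {\bf 1}, 27--49 (2004).

\end{thebibliography}
\end{document}
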